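\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{Langevin dynamics free from detailed balance and from critical slowing down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An explicit force is constructed that keeps the Gibbs distribution, violates detailed balance, and provably removes critical slowing down from the overdamped Langevin dynamics of mean-field spin systems.
For the mean-field XY and $O(n)$ models, the relaxation time at strength $\gamma$ is at most of order $1+\chi/(1+\gamma^2)$, where $\chi$ is the susceptibility.
This holds above, at and below the critical temperature, and the factor $1+\gamma^2$ is optimal.
At the critical point of $N$ spins, a force of size $N^{-1/4}$ per spin lowers the relaxation time from $N^{1/2}$ to $O(1)$ and the worst-case mixing time to $O(\log N)$.
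Its entropy production is of the smallest possible order, $N$ times less than the force of Ohzeki and Ichiki would need.
On lattices of interacting blocks the force is local, and the bounds are uniform in the volume.
\end{abstract}

\maketitle

{\it Introduction.---}
Langevin simulations of many-body systems slow down near a continuous phase transition, and also in an ordered phase with a continuous symmetry.
In the mean-field $O(n)$ model with $n\ge2$, the relaxation time grows as $N^{1/2}$ at the critical point and as $N$ at lower temperatures \cite{BM}.
One remedy is to give up the detailed balance condition (DBC) while keeping the stationary distribution.
Ohzeki and Ichiki \cite{OI} did so by duplicating the system and driving each copy with the potential gradient of the other.
They argued that the spectral gap increases, and they inferred from simulations of a $10\times10$ XY model that critical slowing down disappears.

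Rigorous results stop short of this claim.
A force that keeps the distribution never reduces the gap \cite{HHS}.
The best linear force is known for Gaussian distributions \cite{LNP}, and so is the change in the prefactor of barrier crossing \cite{LS}.
Strong mixing flows accelerate a fixed system \cite{CFIN,FLLX}.
Kinetic Langevin dynamics gives a square-root gain for convex potentials \cite{CLW,EL,FLL}, but those bounds give no gain in order when the Hessian has a negative part of order one, as it does for spins.
In the ordered phase the slow direction can be removed by global rotation moves \cite{Sym}, which leave the modulus of the magnetization unchanged.
The closest work concerns the lifted Metropolis chain for the Curie--Weiss Ising model \cite{TCV}.
Its critical magnetization has a scaling limit on $N^{3/4}$ steps instead of $N^{3/2}$ \cite{BR}.
That is a limit theorem for one observable of a discrete chain.

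Here we construct a force for the Langevin dynamics itself, with no replica, auxiliary variable or extra noise, and bound the relaxation time of all observables.
To our knowledge, this is the first proof that such a force removes critical slowing down at a non-Gaussian critical point.
We also show that the force of Ref.~\cite{OI} cannot remove it at any fixed strength.
The construction combines the antisymmetric operator of Ref.~\cite{OI} with the transport fields of Moser \cite{Moser}, familiar from escorted free-energy simulations \cite{VJ}.
The proof uses the Gaussian decomposition of Bauerschmidt and Bodineau \cite{BB} and a modified norm in the manner of Refs.~\cite{Villani,DMS}.

{\it Divided system without DBC.---}
Each spin $x_j$, $j=1,\dots,N$, lies on a compact connected Riemannian manifold without boundary.
On it we fix a smooth potential $V$ and a smooth map $s$ to $\mathbb{R}^k$, with $1,s_1,\dots,s_k$ linearly independent.
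The spins form blocks $a$ of even size $M$, and the energy in units of the temperature is
\begin{equation}
U=\sum_jV(x_j)-\frac M2\sum_{a,a'}K_{aa'}\,m_a\cdot m_{a'},\qquad m_a=\frac1M\sum_{j\in a}s(x_j).
\end{equation}
The matrix $K$ is symmetric and positive semidefinite, with $\sum_{a'}|K_{aa'}|\le K_1$.
One block gives a mean-field model, and blocks placed on a lattice give a model of Kac type.
Positive constants $c,C$ depend only on the manifold, $V$, $s$ and $K_1$, and $\asymp$ denotes equality up to such constants.

The dynamics $dx=(-\nabla U+\bb)\,dt+\sqrt2\,dW$ has the generator $\cL=\cL_0+\bb\cdot\nabla$, where $\cL_0=\Delta-\nabla U\cdot\nabla$.
We write $\E$ for the average under $\pi\propto e^{-U}$, $\langle f,g\rangle=\E[fg]$ and $\|f\|^2=\langle f,f\rangle$.
Let $\bb$ keep $\pi$ stationary.
The relaxation time $\tau$ is the first time at which $\|e^{t\cL}\|\le1/e$ on functions of mean zero.
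On these functions $\|e^{t\cL}\|\le e^{1-t/\tau}$ and $\|\cL^{-1}\|\le e\tau$.
Thus the spectral gap is at least $1/\tau$, and every integrated autocorrelation time is at most $e\tau$.
For $\bb=0$ we write $\tau_0$, which is the inverse gap of $\cL_0$.
Since $\langle f,\cL f\rangle=-\|\nabla f\|^2$, we always have $\tau\le\tau_0$.

A single spin in a field $h\in\mathbb{R}^k$ has the density $\rho_h=e^{-V+h\cdot s}/Z(h)$.
Let $\mu(h)$ and $\Gamma(h)$ be the mean and the positive definite covariance of $s$ under $\rho_h$.
We introduce the single-spin velocity fields
\begin{equation}
v_\alpha(\cdot,h)=\rho_h^{-1}\,\nabla(-\Delta)^{-1}\big[(s_\alpha-\mu_\alpha(h))\rho_h\big],\qquad
-\mathrm{div}(\rho_hv_\alpha)=\partial_{h_\alpha}\rho_h .\label{v}
\end{equation}
The field $v_\alpha$ moves a spin so that it stays in equilibrium while $h_\alpha$ grows.
On a circle it is given by one quadrature.
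Because $\nabla(-\Delta)^{-1}$ is bounded on bounded functions of mean zero, $|v|+|\partial_hv|\le Ce^{C|h|}$.

Instead of duplicating the system, we divide each block into halves $a^+$ and $a^-$.
With the bounded local field $\hat h_a=\sum_{a'}K_{aa'}m_{a'}$, we define
\begin{equation}
X^\pm_{a\alpha}=\frac1{\sqrt M}\sum_{j\in a^\pm}v_\alpha(x_j,\hat h_a)\cdot\nabla_j,\qquad
\cA=\sum_{a,\alpha}\big(X^{+\dagger}_{a\alpha}X^-_{a\alpha}-X^{-\dagger}_{a\alpha}X^+_{a\alpha}\big),
\end{equation}
where $\dagger$ is the adjoint in $L^2(\pi)$.
By Eq.~(\ref{v}), $X^{\pm\dagger}_{a\alpha}=-X^\pm_{a\alpha}+\Phi^\pm_{a\alpha}$ with
\begin{equation}
\Phi^\pm_{a\alpha}=\frac1{\sqrt M}\sum_{j\in a^\pm}\Big[s_\alpha(x_j)-\mu_\alpha(\hat h_a)-\frac{K_{aa}}M\sum_{\alpha'}\partial_{h_{\alpha'}}v_\alpha(x_j,\hat h_a)\cdot\nabla s_{\alpha'}(x_j)\Big].\label{Phi}
\end{equation}
The second derivatives in $\cA$ cancel, so $\gamma\cA=\bb\cdot\nabla$ for the force
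\begin{equation}
\bb_j=\pm\frac{\gamma}{\sqrt M}\sum_\alpha\Big[\Phi^\pm_{a\alpha}-(X^\pm_{a\alpha}\hat h_a)\cdot\partial_h\Big]v_\alpha(x_j,\hat h_a),\qquad j\in a^\mp .\label{force}
\end{equation}
To leading order, each half is driven by the amount by which the other half violates the mean-field equation.
Since $\cA$ is antisymmetric and $\cA1=0$, the force keeps $\pi$ exactly.
It acts only between blocks coupled by $K$.
The force of Ref.~\cite{OI} has the same form, with $X^\pm$ replaced by the coordinate derivatives of the two copies.

To state the result, let $\xi$ be an independent standard Gaussian vector with $k$ components per block, included in $\E$ from now on.
We set
\begin{equation}
z=\sqrt M K^{1/2}m+\xi,\qquad h=M^{-1/2}K^{1/2}z=\hat h+M^{-1/2}\eta,\qquad\eta=K^{1/2}\xi .
\end{equation}
Completing the square shows that, given $z$, the spins are independent, with density $\rho_{h_a}$ in block $a$.
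The law of $z$ is $\nu\propto e^{-\Psi}$, where
\begin{equation}
\Psi=\tfrac12|z|^2-M\sum_a\ln Z(h_a),\qquad\nabla^2\Psi=1-K^{1/2}\,\mathrm{diag}\big(\Gamma(h_a)\big)K^{1/2}.
\end{equation}
The potential $\Psi$ grows quadratically and has a bounded Hessian.
Hence $\cL_\nu=\Delta-\nabla\Psi\cdot\nabla$ has a discrete spectrum, with gap $\kappa>0$, and Bochner's identity \cite{BGL} holds on its domain:
\begin{equation}
\|\cL_\nu\varphi\|^2=\|\nabla^2\varphi\|^2+\E[\nabla\varphi\cdot\nabla^2\Psi\,\nabla\varphi].\label{Bochner}
\end{equation}
Matrix-valued derivatives carry the Hilbert--Schmidt norm.
Let $B\ge1$ be the least constant with $\|\nabla^2\varphi\|\le B\|\cL_\nu\varphi\|$ for all $\varphi$.
Our main result is that the relaxation time $\tau_\gamma$ under the force (\ref{force}) obeys, for all $\gamma\ge0$, all $M$ and any number of blocks,
\begin{equation}
\boxed{\ \frac{c\,\tau_0}{1+\gamma^2}\le\tau_\gamma\le C\Big(B^2+\frac{\tau_0}M+\frac{\tau_0}{1+\gamma^2}\Big),\qquad B^2\le1+C\delta\tau_0,\ }\label{main}
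\end{equation}
where $\delta=\max\{0,\|K\|\sup_h\|\Gamma(h)\|-1\}$.
The energy $U$ need not be convex.

{\it Acceleration of the relaxation.---}
We prove the upper bounds in Eq.~(\ref{main}) in three steps.
For functions $f(x)$ and $G(z)$ we write $F=\E[f|z]$ and $\overline G=\E[G|x]$.

(i) We first compare the spins with the Gaussian field:
\begin{equation}
\|f-F\|\le C\|\nabla f\|,\qquad\|\nabla F\|\le C\|f-F\|,\qquad\|\nabla\overline G\|\le C\|\nabla G\|.\label{basic}
\end{equation}
By the Holley--Stroock perturbation lemma \cite{BGL}, $\rho_h$ satisfies Poincar\'e and logarithmic Sobolev inequalities with constant $Ce^{C|h|}$.
Given $z$, they tensorize with the weight $Ce^{C|h_a|}$ in front of $|\nabla_jf|^2$, $j\in a$.
Averaging at fixed $x$ removes the weight, because
\begin{equation}
\E\big[(1+|\eta_a|^2)e^{C|h_a|}\,\big|\,x\big]\le C'.\label{weight}
\end{equation}
This gives the first bound.
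The second is Bessel's inequality, since $\nabla F=K^{1/2}\big(\mathrm{Cov}(f,\sqrt Mm_a|z)\big)_a$ and the vectors $\sqrt Mm_a$ are conditionally independent with bounded covariance.
The third follows from the chain rule, in the form
\begin{equation}
\partial_{m_a}\overline G=\sqrt M\;\overline{(K^{1/2}\nabla G)_a},\qquad|\nabla y|^2\le\frac CM\sum_a|\partial_{m_a}y|^2\quad\text{for any }y=y(m).\label{chain}
\end{equation}

From $\mathrm{Var}f=\|f-F\|^2+\mathrm{Var}F$ we now get $\tau_0\le C(1+1/\kappa)$.
The Gaussian Poincar\'e inequality gives $\mathrm{Var}\,G\le\mathrm{Var}\,\overline G+\|\nabla G\|^2$, so $1/\kappa\le1+C\tau_0$.
The test function $s_1(x_1)$ shows $\tau_0\ge c$.
For a unit vector $\ell$, the Cram\'er--Rao inequality gives
\begin{equation}
\kappa\le1/\mathrm{Var}(\ell\cdot z)\le\E[\ell\cdot\nabla^2\Psi\,\ell]\le1.\label{CR}
\end{equation}
Therefore $\tau_0\asymp1/\kappa$.
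Since $\nabla^2\Psi\ge-\delta$, Eq.~(\ref{Bochner}) yields $B^2\le1+\delta/\kappa\le1+C\delta\tau_0$.

(ii) We next show that the difference between the halves acts as a momentum for $z$.
Put $\epsilon_j=\pm1$ for $j\in a^\pm$.
For a vector field $u(z)$ in $H^1(\nu)$, define
\begin{equation}
p_a=\frac1{\sqrt M}\sum_{j\in a}\epsilon_js(x_j),\qquad w=K^{1/2}u,\qquad y_a=2\Gamma(\hat h_a)^{-1}\overline{w_a},\qquad g_u=\sum_ap_a\cdot y_a .
\end{equation}
With $\|u\|_*=\|\nabla u\|+M^{-1/2}\|u\|$, we claim that
\begin{gather}
\langle f,g_u\rangle=\langle\omega_f,u\rangle\ \text{ for a field $\omega_f(z)$ with }\ \|\omega_f\|\le C\|f-F\|,\label{La}\\
\|\nabla g_u\|\le C(\|u\|+\|\nabla u\|),\label{Lb}\\
\big|\langle\cA f,g_u\rangle-\langle\nabla F,u\rangle\big|\le C\|\nabla f\|\,\|u\|_* .\label{Lc}
\end{gather}

Exchanging the halves of block $a$ flips $p_a$ and leaves $m$, $z$, the other $p_{a'}$ and the joint law unchanged.
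Given $z$, the vectors $\Gamma(\hat h_a)^{-1}p_a$ are thus centered and mutually orthogonal, and $\E[|p_a|^2|z]\le C$.
Bessel's inequality proves Eq.~(\ref{La}) with $\omega_f=2K^{1/2}\big(\E[f\,\Gamma(\hat h_a)^{-1}p_a|z]\big)_a$.

Write $\nabla g_u=\sum_a(\nabla p_a)\cdot y_a+\cR$, where $\cR=\sum_ap_a\cdot\nabla y_a$.
Each $y_a$ depends only on $m$, and Eq.~(\ref{chain}) gives
$\sum_{a'}|\partial_{m_{a'}}y_a|^2\le C\big(M\overline{|\nabla w_a|^2}+\overline{|w_a|^2}\big)$.
The exchange symmetry removes the cross terms between different $p_a$, so that
\begin{equation}
\|\cR\|^2\le\frac CM\sum_{a'}\E\Big|\sum_ap_a\cdot\partial_{m_{a'}}y_a\Big|^2\le\frac CM\sum_{a,a'}\E\big[|p_a|^2|\partial_{m_{a'}}y_a|^2\big]\le C\|u\|_*^2 .\label{R}
\end{equation}
The gradients $\nabla p_a$ are bounded and act on disjoint blocks, so Eq.~(\ref{Lb}) follows.

For Eq.~(\ref{Lc}), let $X=X^++X^-$ and $Y=X^+-X^-$.
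Summing over $(a,\alpha)$ in the dot products, we have
\begin{equation}
\langle\cA f,g\rangle=\tfrac12\E[Xf\cdot Yg-Yf\cdot Xg],\qquad|Xf|+|Yf|\le C|\nabla f|.\label{sector}
\end{equation}
Define the matrix $q_{\alpha\alpha'}(\cdot,h)=v_\alpha(\cdot,h)\cdot\nabla s_{\alpha'}$.
By Eq.~(\ref{v}), its mean under $\rho_h$ is $\Gamma(h)$.
The fields $X_a$ and $Y_a$ annihilate $p_{a'}$ for $a'\ne a$, while
\[
Y_ap_a=\frac1M\sum_{j\in a}q(x_j,\hat h_a),\qquad X_ap_a=\frac1M\sum_{j\in a}\epsilon_jq(x_j,\hat h_a).
\]
Let $H=1+K_1\max|s|$.
Put $\zeta_a=0$ if $|h_a|>H$, and otherwise
\[
\zeta_a=M^{-1/2}\Big|\sum_{j\in a}[q(x_j,h_a)-\Gamma(h_a)]\Big|+M^{-1/2}\Big|\sum_{j\in a}\epsilon_jq(x_j,h_a)\Big| .
\]
Given $z$, these are centered sums of bounded independent terms, and so is $p_a$.
Hoeffding's inequality gives $\E[e^{c(\zeta_a^2+|p_a|^2)}|z]\le2$.
Moreover,
\begin{equation}
d_a:=|Y_ap_a-\Gamma(\hat h_a)|+|X_ap_a|\le CM^{-1/2}(\zeta_a+|\eta_a|).\label{d}
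\end{equation}
For $|h_a|\le H$ this follows on replacing $\hat h_a$ by $h_a$.
For $|h_a|>H$ it holds because $d_a\le C$ and $|\eta_a|\ge\sqrt M$.

Gaussian integration by parts at fixed $x$, followed by the Cauchy--Schwarz inequality, gives $\E[|\eta_a|^2|w_a|^2]\le C(\|w_a\|^2+\|\nabla w_a\|^2)$.
By Jensen's inequality and Eq.~(\ref{d}),
\[
\sum_a\|d_ay_a\|^2\le\frac CM\sum_a\E\big[(\zeta_a^2+|\eta_a|^2)|w_a|^2\big]\le C\|u\|_*^2 .
\]
Together with Eq.~(\ref{R}), this shows $\|Yg_u-2\overline w\|+\|Xg_u\|\le C\|u\|_*$.
Thus $\langle\cA f,g_u\rangle$ equals $\E[Xf\cdot w]$ up to the error allowed in Eq.~(\ref{Lc}).

Finally, let $X^h$ be $X$ with $\hat h$ replaced by $h$.
Then
\begin{equation}
|X_af-X_a^hf|^2\le\frac CM|\eta_a|^2e^{C|h_a|}\sum_{j\in a}|\nabla_jf|^2,\label{repl}
\end{equation}
so $\|Xf-X^hf\|\le CM^{-1/2}\|\nabla f\|$ by Eq.~(\ref{weight}).
Equation (\ref{v}) gives the exact identity $\E[X^hf|z]=M^{-1/2}\nabla_hF$, and hence $\E[X^hf\cdot w]=\langle\nabla F,u\rangle$.
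This proves Eq.~(\ref{Lc}).

(iii) For $\gamma\le1$ the upper bound follows from $\tau_\gamma\le\tau_0$, so let $\gamma\ge1$.
Let $f$ be smooth, of mean zero, and evolve by $\dot f=\cL f$.
Choose $u=\nabla(-\cL_\nu)^{-1}F$.
Then $\langle\nabla F,u\rangle=\|F\|^2$, $\|u\|\le\kappa^{-1/2}\|F\|$ and $\|\nabla u\|\le B\|F\|$.
For a small constant $\theta$, put
\[
\Theta=B^2+\frac1{M\kappa}+\frac1{\gamma^2\kappa},\qquad\cH=\|f\|^2-\frac\theta{\gamma\Theta}\langle f,g_u\rangle .
\]
By Eq.~(\ref{La}), $|\cH-\|f\|^2|\le C\theta\|f\|^2\le\|f\|^2/2$.
The derivative of the last term of $\cH$ involves
\[
\frac d{dt}\langle f,g_u\rangle=-\langle\nabla f,\nabla g_u\rangle+\gamma\langle\cA f,g_u\rangle+\langle\omega_f,\dot u\rangle .
\]
By Eqs.~(\ref{Lb}) and (\ref{Lc}), the first two terms equal $\gamma\|F\|^2$ up to an error of at most $C\gamma\sqrt\Theta\,\|\nabla f\|\|F\|$.
For the third, let $\nabla\psi$ be the orthogonal projection of $\omega_f$ onto gradient fields in $L^2(\nu)$.
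Then $\langle\omega_f,\dot u\rangle=\langle\psi,\dot F\rangle=\langle\overline\psi,\cL f\rangle$.
By Eqs.~(\ref{sector}), (\ref{basic}) and (\ref{La}), its modulus is at most $C\gamma\|\nabla\overline\psi\|\|\nabla f\|\le C\gamma\|\nabla f\|^2$.
For small $\theta$ we obtain
\[
\dot\cH\le-(2-C\theta)\|\nabla f\|^2-\frac\theta\Theta\|F\|^2+\frac{C\theta}{\sqrt\Theta}\|\nabla f\|\|F\|
\le-\|\nabla f\|^2-\frac\theta{2\Theta}\|F\|^2\le-\frac c\Theta\,\cH ,
\]
where the last step uses $\|f\|^2\le C\|\nabla f\|^2+\|F\|^2$.
Hence $\tau_\gamma\le C\Theta$, which is the upper bound in Eq.~(\ref{main}) because $1/\kappa\asymp\tau_0$.

{\it As a dissipative process.---}
The price of the acceleration is the stationary entropy production rate $\sigma=\|\bb\|^2$.
Replacing $\mu(\hat h_a)$ by $\mu(h_a)$ in Eq.~(\ref{Phi}) costs $C|\eta_a|$ and leaves a centered independent sum, up to $O(M^{-1/2})$.
Thus $\|\Phi^\pm_{a\alpha}\|\le C$.
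Since also $|X^\pm_{a\alpha}\hat h_a|\le CM^{-1/2}$, our force has
\begin{equation}
\sigma\le C\gamma^2N/M .\label{sigma}
\end{equation}
Its root-mean-square size per spin is at most $C\gamma/\sqrt M$.

We now derive lower bounds, in the spirit of the speed limits of Refs.~\cite{DGS,EL}.
Let $\bb$ be any smooth force that keeps $\pi$.
For $\varphi$ of mean zero and $f=-\cL^{-1}\varphi$,
\begin{equation}
\|\varphi\|^2=\langle\nabla f,\nabla\varphi\rangle+\langle f,\bb\cdot\nabla\varphi\rangle,\qquad\|f\|\le e\tau\|\varphi\|,\qquad\|\nabla f\|^2=\langle f,\varphi\rangle\le e\tau\|\varphi\|^2 .\label{low}
\end{equation}
Suppose that $|\langle f,\bb\cdot\nabla\varphi\rangle|\le C\gamma\|\nabla f\|\|\nabla\varphi\|$.
Taking the slowest eigenfunction of $\cL_0$ for $\varphi$ gives $\tau\ge c\tau_0/(1+\gamma^2)$.
By Eq.~(\ref{sector}), this completes the proof of Eq.~(\ref{main}).

The same assumption holds for the force $\bb=\gamma(\nabla U(x'),-\nabla U(x))$ of Ref.~\cite{OI} on two copies $x,x'$, whatever the energy $U$.
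At fixed $\gamma$, that force therefore changes $\tau$ by at most a constant factor.
In particular, $\tau$ still diverges with the size of the square-lattice XY model at low temperature, where the susceptibility diverges \cite{FS}.

For one block, let $\chi=N\E|m-\E m|^2$.
Take for $\varphi$ the component of $\sqrt N(m-\E m)$ with the largest variance.
Then $|\nabla\varphi|\le C$, and Eq.~(\ref{low}) gives, for every force,
\begin{equation}
\chi\le C(\tau+\tau^2\sigma).\label{cost}
\end{equation}

In the mean-field XY model, $U=-\beta N|m|^2/2$ with $s=(\cos,\sin)$, the force of Ref.~\cite{OI} obeys a stronger restriction.
For $\varphi=N^{-1/2}\sum_j\cos x_j$ we have $\bb\cdot\nabla\varphi=-\gamma N^{-1/2}\sum_j\sin x_j\,\partial_jU(x')$.
Because $\sum_j\partial_jU=0$ and the spins are exchangeable, this has mean zero given $x$ and the Gaussian field of $x'$.
The first bound in Eq.~(\ref{basic}), applied to $x'$, gives $|\langle f,\bb\cdot\nabla\varphi\rangle|\le C\|\nabla f\|\|\bb\cdot\nabla\varphi\|$.
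The matrix $\E[\partial_iU\partial_jU]$ is permutation invariant, with zero row sums and diagonal $\E[\partial_1^2U]=\beta(\chi-1)/N$.
Its norm is at most $2\beta\chi/N$, so $\|\bb\cdot\nabla\varphi\|^2\le2\beta\gamma^2\chi/N$.
For that force, we conclude that
\begin{equation}
\tau\ge\frac{c\,\chi}{1+\gamma^2\chi/N},\qquad\sigma=2\beta\gamma^2(\chi-1).\label{OIbound}
\end{equation}

{\it Demonstrations.---}
We evaluate Eq.~(\ref{main}) analytically for $O(n)$ spins with $n\ge2$.
Here $V=0$ and $s$ is the unit vector on the sphere $S^{n-1}$; the XY model is $n=2$.
We use the classical product formula $Z(h)\propto\prod_l(1+|h|^2/\mathsf j_l^2)$, where $\mathsf j_l$ are the positive zeros of the Bessel function $J_{n/2-1}$ and $\sum_l\mathsf j_l^{-2}=1/(2n)$.
It implies
\begin{equation}
c\min(|h|^2,1)\le\tfrac1n-\Gamma(h)\le C|h|^2 .\label{Gam}
\end{equation}

We begin with the mean-field model, $M=N$ and $K=\beta$.
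The potential $\Psi$ depends on $r=|z|$ only, and
\[
\nabla\Psi=\lambda(r)z,\qquad\lambda(r)=1-2\beta\sum_l\big(\mathsf j_l^2+\beta r^2/N\big)^{-1}.
\]
The function $\lambda$ is nondecreasing, so $\nabla^2\Psi\ge\lambda$.
Also $\lambda(0)=1-\beta/n$, so the critical point is $\beta=n$.
Define $R$ by $\lambda(R)R^2=n$.
For $\beta\le1$ we have $R\asymp1$.
For $\beta\ge1$, the bound $\lambda\ge1-\beta/|h|$ shows that $|h|\le n\beta$ when $r\le R$.
It follows that
\begin{equation}
c/N\le d\lambda/d(r^2)\le C/N\qquad(r\le R).\label{slope}
\end{equation}

We first show that $\tau_0\asymp\chi\asymp R^2$.
The density $\varrho$ of $r$ satisfies $\varrho'/\varrho=(n-1)/r-\lambda r$.
It increases up to a single maximum $r_1\in[R/\sqrt2,R]$ and then decreases, with $\varrho'/\varrho\le-r/R^2$ for $r\ge R$.
Hence $\int_0^r\varrho\le R\varrho(r)$ for $r\le r_1$ and $\int_r^\infty\varrho\le2R\varrho(r)$ for $r\ge r_1$.
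If $G(r_1)=0$, integration by parts gives $\|G\|^2\le4R\,\E|GG'|$, that is, $\|G\|\le4R\|G'\|$.
In particular $\E r^2\le25R^2$.
The monotonicity of $\varrho$ on $[0,R/\sqrt2]$ gives $\E r^2\ge R^2/16$.

Following Bobkov \cite{Bobkov}, we split the variance of a function of $z$ by conditioning on the direction of $z$, and use the gap $n-1$ of the sphere.
This gives $1/\kappa\le16R^2+\E r^2/(n-1)\le41R^2$.
Since $\E r^2=n+\beta\chi$ and $1\le\chi\le C\tau_0\le C/\kappa$, the claim follows.
Solving $\lambda(R)R^2=n$ with Eq.~(\ref{slope}), we find
\begin{equation}
\tau_0\asymp\chi\asymp\begin{cases}(n-\beta+N^{-1/2})^{-1},&\beta\le n,\\ N^{1/2}+(\beta-n)N,&\beta\ge n,\end{cases}
\end{equation}
in agreement with Ref.~\cite{BM}.

We next show that $B\le C$ at every temperature.
For $\beta\le n$ we have $\delta=0$ and $B=1$.
For $\beta>n$, the function $\lambda$ is negative below its zero $r_0<R$.
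It suffices to prove
\begin{equation}
\E[\lambda G^2]\ge-\tfrac56\|\nabla G\|^2-CR^{-2}\|G\|^2 .\label{Hardy}
\end{equation}
Indeed, applying this to the components of $\nabla\varphi$ in Eq.~(\ref{Bochner}) gives $\frac16\|\nabla^2\varphi\|^2\le[1+C/(\kappa R^2)]\|\cL_\nu\varphi\|^2$.

If $r_0\le R/2$, Eq.~(\ref{slope}) gives $\lambda\ge-C\lambda(R)=-Cn/R^2$, and Eq.~(\ref{Hardy}) is immediate.
Otherwise, Eq.~(\ref{slope}) provides a constant $c_0<1/4$ such that $r\lambda'\le|\lambda|/2$ for $r\le2c_0r_0$.
In that ball $\Delta\Psi=n\lambda+r\lambda'\le\frac32\lambda$.
Take a smooth radial cutoff $0\le\vartheta\le1$, equal to $1$ for $r\le c_0r_0$ and to $0$ for $r\ge2c_0r_0$, with $|\nabla\vartheta|\le C/R$.
For any function $G_1$, integration by parts gives $\|\nabla G_1\|^2+\E[G_1^2\Delta\Psi]=\|\nabla G_1-G_1\nabla\Psi\|^2\ge0$.
With $G_1=\vartheta G$ we get
\[
\E[\lambda\vartheta^2G^2]\ge-\tfrac23\|\nabla(\vartheta G)\|^2\ge-\tfrac34\|\nabla G\|^2-CR^{-2}\|G\|^2 .
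\]
For the remaining part we use $\lambda=\nabla\Psi\cdot z/r^2$ and integrate by parts:
\[
\E[\lambda(1-\vartheta^2)G^2]=\E\,\mathrm{div}\big[(1-\vartheta^2)G^2z/r^2\big]\ge-\tfrac1{12}\|\nabla G\|^2-CR^{-2}\|G\|^2 .
\]
The sum of the two bounds is Eq.~(\ref{Hardy}).

Since $\chi\le N$, Eq.~(\ref{main}) becomes
\begin{equation}
\boxed{\ \frac{c\,\chi}{1+\gamma^2}\le\tau_\gamma\le C\Big(1+\frac\chi{1+\gamma^2}\Big)\ }\label{On}
\end{equation}
for all even $N$ and all $\gamma$, uniformly for $\beta$ in any bounded interval.
With $\gamma^2\asymp\chi$ the relaxation time is bounded, and Eq.~(\ref{sigma}) gives $\sigma\le C\chi$.
When $\chi$ diverges, Eq.~(\ref{cost}) shows that no force achieves a bounded $\tau$ with a smaller order of $\sigma$.
At the critical point the choice is $\gamma\asymp N^{1/4}$, so the force per spin vanishes as $N^{-1/4}$.
By Eq.~(\ref{OIbound}), the force of Ref.~\cite{OI} with this $\gamma$ leaves $\tau\ge cN^{1/2}$ in the XY model.
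It would need $\gamma^2\ge cN$ and $\sigma\ge cN\chi$ to make $\tau$ bounded.

The simulations of Ref.~\cite{OI} start from aligned spins, far from equilibrium.
We therefore also prove a bound for arbitrary initial states.
If $\beta\le n$ and $\chi\le\gamma^2\le N$, the total variation distance to $\pi$ falls below $1/4$ within time $C\ln N$, from every configuration.
Under the DBC this time is at least $c\tau_0$, which is of order $N^{1/2}$ at $\beta=n$.

Let $f$ now be the density with respect to $\pi$, so that $\dot f=(\cL_0-\gamma\cA)f$, and write $\E_f=\E[f\,\cdot\,]$.
Put $S=\E_f\ln f$, $I=\E[|\nabla f|^2/f]=-\dot S$ and $Q=\E_f[\lambda r^2]\ge0$.
The logarithmic Sobolev inequality of step (i) gives $0\le S-\E[F\ln F]\le CI$.
The law of $z$ under $\E_f$ is a Gaussian convolution, so its Lebesgue density is at most $1$.
We also have $\Psi-\Psi(0)\le\lambda r^2/2$ and $\int e^{\Psi(0)-\Psi}dz\le CR^n$.
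Bounding $\ln F$ with these facts yields
\begin{equation}
S\le CI+Q+C\ln N .\label{S}
\end{equation}

We use the entropy inequality $\E_fG\le S+\ln\E e^G$ and its version conditional on $z$.
With the Hoeffding bound of step (ii), the latter gives $\E_f[\zeta^2+|p|^2]\le C(1+\min\{I,S\})$.
The bound on $\varrho'/\varrho$ gives $\E e^{cr^2/R^2}\le2$, and hence $\E_fr^2\le CR^2(1+S)$.
Since $\lambda\ge n/R^2$ for $r\ge R$, we also have $\E_fr^2\le R^2(1+Q)$.

Take $g=g_u$ with $u=z$.
Then $|y|\le C|\overline z|\le C\sqrt N$, $|\cR|\le C|p|$ and $\langle\nabla F,z\rangle=Q-n$.
The pointwise bounds (\ref{d}) and (\ref{repl}), with Eq.~(\ref{weight}), give
\[
|\langle\cA f,g\rangle-Q+n|\le C\,\E\big[|\nabla f|(1+|p|+\zeta+|\xi|)\big]\le C(1+I).
\]
Because $R\le C\gamma$, $|g|\le C|p||\overline z|$ and $|\nabla g|\le C(|\overline z|+|p|)$, we further have
\[
|\langle f,g\rangle|\le C\gamma(1+S),\qquad|\langle\nabla f,\nabla g\rangle|\le C\gamma\sqrt{I(1+Q+I)} .
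\]
For a small constant $\theta$, the functional $\cH_1=S+(\theta/\gamma)\langle f,g\rangle$ thus satisfies $|\cH_1-S|\le(1+S)/2$.
By Eq.~(\ref{S}),
\[
\dot\cH_1\le-c(I+Q)+C\le-c\,\cH_1+C\ln N .
\]

The squared drift is at most $CN^2$, and the density of free Brownian motion at $t=1$ with respect to $\pi$ is at most $C^N$.
Girsanov's formula therefore gives $S\le CN^2$ at $t=1$, and so $S\le C\ln N$ at $t=C\ln N$.
At that time, set $\ln\Lambda=16(S+1)$.
The part of $f$ where $f>\Lambda$ has mass at most $1/16$, and the rest has norm at most $\sqrt\Lambda$.
By Eq.~(\ref{On}), the latter relaxes within a further time $C\ln\Lambda\le C\ln N$, which proves the claim.

Our last example places the blocks on an arbitrary finite graph, such as a $d$-dimensional lattice of any size.
Let $K=\beta P$, where $P$ is a symmetric, positive semidefinite stochastic matrix with $P_{aa}\ge P_0>0$.
Constants may now depend on $P_0$, and we take $\beta\ge1$.
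Here $\delta=\max\{0,\beta/n-1\}$, so Eq.~(\ref{main}) gives
\begin{equation}
\tau_\gamma\le C+C\tau_0\Big[\max\{0,\beta-n\}+\frac1M+\frac1{1+\gamma^2}\Big]\label{Kac}
\end{equation}
at every temperature and in every volume.

At the mean-field critical value $\beta=n$, the reversible dynamics is slow.
Take $\ell$ constant over the blocks in Eq.~(\ref{CR}).
Equation (\ref{Gam}) and the Poincar\'e inequality for $\nu$ give $\kappa\le C\max_a\E|h_a|^2\le C/(M\kappa)$, so $\tau_0\ge c\sqrt M$.

In the other direction, let $\beta\le n$, $u=\nabla\varphi$ and $w=K^{1/2}u$.
Equations (\ref{Bochner}) and (\ref{Gam}) give a sum of nonnegative terms,
\[
\|\cL_\nu\varphi\|^2\ge\|\nabla u\|^2+\big(\|u\|^2-\tfrac1n\|w\|^2\big)+c\sum_a\E\big[\min(|h_a|^2,1)|w_a|^2\big].
\]
Given $x$, the field $h_a$ is Gaussian with variance at least $P_0/M$ in each component.
Hence $|h_a|\ge cM^{-1/2}$ with conditional probability at least $1/2$.
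The Gaussian Poincar\'e inequality then gives $\|w_a\|^2\le C\|\nabla w_a\|^2+CM\,\E[\min(|h_a|^2,1)|w_a|^2]$.
Summing over $a$, we find $\|\nabla\varphi\|^2\le CM\|\cL_\nu\varphi\|^2$, and so $\tau_0\le CM$.
By Eqs.~(\ref{Kac}) and (\ref{sigma}), the choice $\gamma^2=M$ makes $\tau_\gamma$ bounded for all $\beta\le n$, uniformly in $M$ and in the volume.
The force is local, and its root-mean-square size per spin is bounded.

{\it Conclusions.---}
We have constructed a force that violates the DBC and attains the largest possible acceleration, a factor of order $1+\gamma^2$, in nonconvex spin systems.
In the mean-field XY and $O(n)$ models it removes the slowing down at the critical point and in the ordered phase, at the minimal order of entropy production.
It works by moving the spins along their local equilibrium, so that the difference between two halves of a block serves as a momentum for the order parameter.

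The result has limits.
For finite-range lattice models at $\beta>n$, Eq.~(\ref{Kac}) gives a gain of order at most $\min\{M,1/(\beta-n)\}$.
It does not change the dynamical exponent, and it gives nothing for the nearest-neighbor XY model.
Free-energy barriers are not removed.
All times refer to the continuous dynamics, and we have not analyzed its discretization.
If the time step must shrink as $1/\gamma$, the gain in computing time at $\gamma^2\asymp\tau_0$ is of order $\sqrt{\tau_0}$.
A natural next step is to find analogues of the fields (\ref{v}) for short-range models at their true critical points.

\begin{thebibliography}{99}
\bibitem{BM} S. Becker and A. Menegaki, Commun. Math. Phys. {\bf 380}, 1361 (2020).
\bibitem{OI} M. Ohzeki and A. Ichiki, {\it Langevin dynamics neglecting detailed balance condition}, arXiv:1307.0434.
\bibitem{HHS} C.-R. Hwang, S.-Y. Hwang-Ma, and S.-J. Sheu, Ann. Appl. Probab. {\bf 15}, 1433 (2005).
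\bibitem{LNP} T. Leli\`evre, F. Nier, and G. A. Pavliotis, J. Stat. Phys. {\bf 152}, 237 (2013).
\bibitem{LS} J. Lee and I. Seo, Probab. Theory Relat. Fields {\bf 182}, 849 (2022).
\bibitem{CFIN} A. Christie, Y. Feng, G. Iyer, and A. Novikov, {\it Speeding up Langevin dynamics by mixing} (2023).
\bibitem{FLLX} Y. Feng, L. Li, J.-G. Liu, and X. Xu, arXiv:2604.23981.
\bibitem{CLW} Y. Cao, J. Lu, and L. Wang, Arch. Ration. Mech. Anal. {\bf 247}, 90 (2023).
\bibitem{EL} A. Eberle and F. L\"orler, arXiv:2402.05041 and arXiv:2607.10801.
\bibitem{FLL} Z. Fan, B. Li, and J. Lu, arXiv:2604.10068.
\bibitem{Sym} {\it Mixing of symmetry-aware Markov chains}, arXiv:2612.35953.
\bibitem{TCV} K. S. Turitsyn, M. Chertkov, and M. Vucelja, Physica D {\bf 240}, 410 (2011).
\bibitem{BR} J. Bierkens and G. Roberts, Ann. Appl. Probab. {\bf 27}, 846 (2017).
\bibitem{Moser} J. Moser, Trans. Amer. Math. Soc. {\bf 120}, 286 (1965).
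\bibitem{VJ} S. Vaikuntanathan and C. Jarzynski, Phys. Rev. Lett. {\bf 100}, 190601 (2008).
\bibitem{BB} R. Bauerschmidt and T. Bodineau, J. Funct. Anal. {\bf 276}, 2582 (2019).
\bibitem{Villani} C. Villani, {\it Hypocoercivity}, Mem. Amer. Math. Soc. {\bf 202}, no. 950 (2009).
\bibitem{DMS} J. Dolbeault, C. Mouhot, and C. Schmeiser, Trans. Amer. Math. Soc. {\bf 367}, 3807 (2015).
\bibitem{BGL} D. Bakry, I. Gentil, and M. Ledoux, {\it Analysis and Geometry of Markov Diffusion Operators} (Springer, 2014).
\bibitem{DGS} A. Dechant, J. Garnier-Brun, and S.-i. Sasa, Phys. Rev. Lett. {\bf 131}, 167101 (2023).
\bibitem{FS} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. {\bf 81}, 527 (1981).
\bibitem{Bobkov} S. G. Bobkov, in {\it Geometric Aspects of Functional Analysis}, Lecture Notes in Math. {\bf 1807}, 37 (2003).
\end{thebibliography}

\end{document}
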